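\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\kk{\Bbbk}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\KK{\mathbb{K}}
\newcommand\fq{\mathfrak{q}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fm{\mathfrak{m}}
\newcommand\cA{\mathcal{A}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\Qcat{\mathcal{Q}}
\newcommand\HC{\mathrm{HC}}
\newcommand\Cl{\mathrm{Cl}}
\newcommand\sft{\mathsf{t}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\flip}{flip}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
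\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Quantum isomeric cylinders and centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop the representation theory of quantum isomeric string diagrams on a cylinder. The upward diagrams form a Hecke--Clifford superalgebra containing the affine Hecke algebra. We determine its rational Grothendieck group whenever $q^4\ne1$, and we prove an isomeric Zelevinsky classification when $q$ is not a root of unity. We also show that the Drinfeld center of the category of supermodules over the quantum isomeric superalgebra $U_q(\fq_n)$ is governed by quantum $\gl_{n|n}$.
\end{abstract}

\maketitle

\section{Introduction}

The characters of the symmetric groups are indexed by partitions and form the ring of symmetric functions. This picture has two classical variations. In Schur's projective, or \emph{isomeric}, theory, partitions become strict partitions, and only the odd power sums survive. In Zelevinsky's \emph{affine} theory, partitions become multisegments, and the ring becomes the coordinate ring of a unipotent group. Our main goal is to build a theory that combines these features.

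It is useful to recall first what happens for $U_q(\gl_n)$. Its tensor modules are described by the HOMFLYPT skein category, which is braided. The braiding produces link invariants. It also makes diagrams on a cylinder into a monoidal category \cite{MS21}, in which the diagrams with $r$ upward strands form the affine Hecke algebra $H_r$. Let $e$ be the order of $q^2$, and let $\fn$ be the positive part of $\widehat{\mathfrak{sl}}_e$, or of $\mathfrak{sl}_\infty$ if $e=\infty$. By work of Zelevinsky, Ariki and Grojnowski \cite{Zel80,Ari96,Gro99}, the modules with eigenvalues in $q^{2\Z}$ satisfy
\[
\bigoplus_{r\ge0}\Q\otimes K_0(H_r\text{-mod})\cong U(\fn)^*.
\]

The isomeric counterpart of the skein category is the supercategory $\Qcat(z)$ of Savage \cite{Sav22}, which describes tensor supermodules for Olshanski's superalgebra $U_q(\fq_n)$ \cite{Ols92}. It is not braided, and Savage responds to this in two ways. He replaces the cylinder by an \emph{odd affinization}. This leads to the superalgebras of Jones and Nazarov \cite{JN99}, which at roots of unity are related to twisted affine Lie algebras \cite{BK01,Tsu10}. He also replaces the braiding by a \emph{chiral braiding}, which is natural in one argument. However, the cylinder makes sense for any monoidal category, and so does the Drinfeld center, which collects all one-sided braidings. We study these two constructions.

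In Section~\ref{sec:cyl} we define the \emph{cylindrical Hecke--Clifford superalgebra} $A_r$ of upward $\Qcat(z)$-diagrams on a cylinder. It is generated by $H_r$ and a Clifford superalgebra, and is free of rank $2^r$ over $H_r$. Let $\fk\subseteq\fn$ be the Lie subalgebra generated by the root spaces of height two. We prove, in Theorem~\ref{main}, that
\begin{equation}\label{intro}
\bigoplus_{r\ge0}\Q\otimes K_0(A_r\text{-smod})\cong\big(U(\fn)/\fk U(\fn)\big)^*,
\end{equation}
again for eigenvalues in $q^{2\Z}$, and with a supermodule identified with its parity shift. This holds whenever $q^4\ne1$, in every characteristic other than two. The right-hand side is a polynomial ring. If $e$ is odd or infinite, its generators correspond to the root vectors of odd height, in analogy with the odd power sums. If $e$ is even, there is one further generator for each positive imaginary root. Without a braiding one cannot nest cylinders, so there is no evident induction product. Nevertheless, the simple characters multiply with nonnegative structure constants (Theorem~\ref{positive}).

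When $q$ is not a root of unity, we classify the simple supermodules explicitly (Theorem~\ref{zelevinsky}). They correspond to the multisegments that are sums of \emph{staircases}
\[
[a,b_0]+[a+2,b_1]+\dots+[a+2l,b_l],\qquad b_0<b_1<\dots<b_l=a+2l.
\]
These play the role of strict partitions. For a single staircase we obtain a determinantal character formula (Theorem~\ref{ladder}). It gives a representation-theoretic meaning to the Schur $P$-positivity of staircase skew Schur functions, as requested in \cite[\S7]{AS12}.

In the last section we turn to the center. We show that $U_q(\fq_n)$ is a cocycle deformation of a Borel subalgebra of quantum $\gl_{n|n}$ containing half of the Cartan subalgebra. Hence the two have the same Drinfeld center (Theorem~\ref{center}), and the chiral braiding becomes the $R$-matrix of $\gl_{n|n}$. This is the quantum form of the Manin triple in \cite{Ols92}. In particular, the braid group representations obtained from one-sided braidings for $U_q(\fq_n)$ are exactly those obtained from quantum $\gl_{n|n}$.

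The closest relative of $A_r$ that we know in the literature is the enhanced affine Hecke algebra of Maksimau and Vaz \cite{MV23}. There the odd generators square to zero, so the simple supermodules are just those of $H_r$. Our branching theorem follows the pattern of \cite{GV01,BK01}. The usual multiplicity-one argument fails here, since the relevant multiplicity is a power of two, and we replace it by a trace argument using cyclic shifts in the style of \cite{GP00,WW13}. The shape of \eqref{intro} recalls the modules of Enomoto and Kashiwara \cite{EK06}. For ordinary quantum groups, the analogue of our cocycle deformation is known; see \cite{Mas08}.

\subsection*{Further directions and open problems}

We do not obtain a character formula for every simple $A_r$-supermodule, and it would be very interesting to have one. At roots of unity we count the simple supermodules, but do not describe them by multisegments. The case $q^4=1$, and cylindrical diagrams with strands in both directions, remain to be treated. Finally, our center is that of the category of all supermodules. One should compare it with the center of the category of finite-dimensional ones.

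\section{The cylindrical Hecke--Clifford superalgebra}\label{sec:cyl}

We work over an algebraically closed field $\kk$ of characteristic different from two. Fix $q\in\kk^\times$ with $q^4\ne1$, put $z=q-q^{-1}$, and let $e\in\{3,4,\dots\}\cup\{\infty\}$ be the order of $q^2$. Until Section~\ref{sec:center}, supermodules are finite dimensional, and isomorphisms between them may be odd.

The Hecke--Clifford superalgebra $\HC_r$ has even generators $T_1,\dots,T_{r-1}$, satisfying the braid relations and $T_i^2=zT_i+1$, and odd generators $C_1,\dots,C_r$, satisfying
\[
C_i^2=-1,\quad C_iC_j=-C_jC_i\ (i\ne j),\quad T_iC_i=C_{i+1}T_i,\quad T_iC_j=C_jT_i\ (j\ne i,i+1).
\]
As a vector space, it is the tensor product of the Clifford superalgebra $\Cl_r$ and the finite Hecke algebra \cite[Prop.~2.1]{JN99}.

\begin{defin}
The \emph{cylindrical Hecke--Clifford superalgebra} $A_r$ is obtained from $\HC_r$ by adjoining an even invertible element $\rho$ such that
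\begin{gather}
\rho T_i=T_{i+1}\rho\quad(i\le r-2),\qquad \rho^2T_{r-1}=T_1\rho^2,\label{rhoT}\\
\rho C_i=C_{i+1}\rho\quad(i\in\Z/r).\label{rhoC}
\end{gather}
We set $A_0=\kk$.
\end{defin}

By \cite[\S4]{Sav22}, we have $\HC_r=\End_{\Qcat(z)}(\uparrow^{\otimes r})$. The element $\rho$ carries the last strand around the back of the cylinder, and the relations say that crossings and tokens can follow it. Thus the $A_r$ are the endomorphism superalgebras in the affinization \cite[Def.~2.1]{MS21} of the upward part of $\Qcat(z)$.

Omitting the $C_i$ from the presentation gives the affine Hecke algebra $H_r$. Its Bernstein generators, defined by
\[
X_i^{-1}=T_{i-1}^{-1}\dotsm T_1^{-1}\rho\,T_{r-1}\dotsm T_i,
\]
commute and satisfy $T_iX_iT_i=X_{i+1}$. The algebra $H_r$ is free of rank $r!$ over $P_r=\kk[X_1^{\pm1},\dots,X_r^{\pm1}]$.

\begin{prop}\label{basis}
Multiplication $\Cl_r\otimes H_r\to A_r$ is a linear isomorphism.
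\end{prop}

\begin{proof}
For $x\in\Cl_r$ we have $T_ix=\sigma_i(x)T_i+d_i(x)$. Here $\sigma_i$ exchanges $C_i$ and $C_{i+1}$, and $d_i$ is determined by
\[
d_i(xy)=d_i(x)y+\sigma_i(x)d_i(y),\qquad d_i(C_j)=\delta_{j,i+1}\,z(C_{i+1}-C_i).
\]
Together with \eqref{rhoC}, this gives surjectivity.

Induce $H_r$ from the finite Hecke algebra to $\HC_r$. The result is $\Cl_r\otimes H_r$, with $T_i$ acting as $\sigma_i\otimes T_i+d_i\otimes1$. Let $\varrho$ be the cyclic automorphism $C_i\mapsto C_{i+1}$ of $\Cl_r$. The formulas above show that \eqref{rhoT} holds with $(\rho,T_i)$ replaced by $(\varrho,\sigma_i)$ or by $(\varrho,d_i)$. So the action extends to $A_r$ via $\rho\mapsto\varrho\otimes\rho$. Since $xh$ sends $1\otimes1$ to $x\otimes h$, multiplication is injective.
\end{proof}

\begin{lem}\label{bernstein}
In the definition of $A_r$, the relations \eqref{rhoC} may be replaced by $C_1X_j=X_jC_1$ for $1\le j\le r$.
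\end{lem}

\begin{proof}
Since $T_{r-1}\dotsm T_1C_1=C_rT_{r-1}\dotsm T_1$, the element $C_1$ commutes with $X_1$ if and only if $\rho C_r=C_1\rho$. Likewise, it commutes with $X_2$ if and only if $\rho C_1=C_2\rho$. The other relations in the two families follow from these, using $X_{i+1}=T_iX_iT_i$ and $C_{i+1}=T_iC_iT_i^{-1}$, respectively.
\end{proof}

Hence the symmetric Laurent polynomials are central in $A_r$, and $A_r$ is finite over them. In particular, no simple supermodule is lost by assuming finite dimension. For $u\in\kk^\times$, there is an automorphism $X_i\mapsto uX_i$ fixing $\HC_r$.

Let $W_r$ be the group of signed permutations of $\{\pm1,\dots,\pm r\}$, with Coxeter generators $\sigma_0,\dots,\sigma_{r-1}$ and length function $\ell$. It acts on $P_r$ by $w(X_j)=X_{|w(j)|}$. Put $\tau_0=C_1$ and $\tau_i=T_i$ for $i>0$. Define $\tau_w$ by choosing a reduced expression for each $w$, and let $F_d=\sum_{\ell(w)\le d}\tau_wP_r$.

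\begin{lem}\label{filtration}
The $\tau_w$ form a basis of $A_r$ as a right $P_r$-module, and the $F_d$ form an algebra filtration. In $\gr A_r$ we have $\tau_wf=w(f)\tau_w$ for $f\in P_r$. Moreover, $\tau_x\tau_y=\pm\tau_{xy}$ if $\ell(xy)=\ell(x)+\ell(y)$, and $\tau_x\tau_y=0$ otherwise.
\end{lem}

\begin{proof}
The relation $C_1C_2+C_2C_1=0$ reads
\begin{equation}\label{four}
C_1T_1C_1T_1^{-1}+T_1C_1T_1^{-1}C_1=0.
\end{equation}
So, modulo shorter products, the $\tau_i$ square to zero and satisfy the type $B$ braid relations up to sign. By Lemma~\ref{bernstein}, $\tau_if-\sigma_i(f)\tau_i\in P_r$. The Matsumoto--Tits theorem now shows that the $\tau_w$ span and multiply as stated. They form a basis because $A_r$ is free of rank $2^rr!=|W_r|$ over $P_r$.
\end{proof}

Suppose $r=s+m$. By the last two lemmas, $A_{s,m}:=A_s\otimes H_m$ embeds in $A_r$, with $H_m$ generated by the $T_i$ and $X_i^{\pm1}$ for $i>s$. As a right $A_{s,m}$-module, $A_r$ has a basis consisting of the $\tau_v$ with $v$ minimal in $v(W_s\times S_m)$, that is, with
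\begin{equation}\label{minimal}
0<v(1)<\dots<v(s),\qquad v(s+1)<\dots<v(r).
\end{equation}
We write $\Ind$ for induction from $A_{s,m}$ to $A_r$.

\section{Characters and branching}

The aim of this section is to show that a simple supermodule is determined by an extremal part of its restriction.

For a module $M$ over $A_r$ or $H_r$, let $\ch M=\sum_{\mathbf a}(\dim M_{\mathbf a})\,\mathbf a$. Here $\mathbf a=a_1\dotsm a_r$ runs over words in the alphabet $\kk^\times$, and $M_{\mathbf a}$ is the corresponding generalized eigenspace of $X_1,\dots,X_r$. We give the $\Q$-span of all words the shuffle product, denoted by a dot. The operator $\partial_a$ that deletes a final letter $a$, and kills words not ending in $a$, is a derivation. Let $\varepsilon_a(M)$ be the largest $m$ with $\partial_a^m\ch M\ne0$. We write $f\sim g$ if $f$ is a positive rational multiple of $g$. Finally, define
\[
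\vartheta(a_1\dotsm a_m)=\sum_{k=0}^m(a_k\dotsm a_1)\cdot(a_{k+1}\dotsm a_m).
\]
This is an analogue of Stembridge's map from descents to peaks \cite{Ste97}.

\begin{lem}\label{swap}
The character of an $A_r$-supermodule is invariant under exchanging the first two letters of each word.
\end{lem}

\begin{proof}
Put $T=T_1$, $T'=C_1TC_1^{-1}$ and $\psi=T-T'$. For $f\in P_r$, the element $Tf-\sigma_1(f)T$ lies in $P_r$, so it is fixed by conjugation by $C_1$. Thus $\psi f=\sigma_1(f)\psi$. Relation \eqref{four} says that $TT'+T'T=z(T+T')$. Since $T^2+T'^2=z(T+T')+2$, we get $\psi^2=2$. So $\psi$ is invertible.
\end{proof}

\begin{lem}\label{shuffle}
For an $A_s$-supermodule $M$ and an $H_m$-module $K$, we have $\ch\Ind(M\boxtimes K)=\ch M\cdot\vartheta(\ch K)$.
\end{lem}

\begin{proof}
Filter $\bigoplus_v\tau_v\otimes(M\boxtimes K)$ by $\ell(v)$. By Lemma~\ref{filtration}, the layer indexed by $v$ has the words of $M\boxtimes K$, with the $j$-th letter moved to position $|v(j)|$. The elements \eqref{minimal} with $k$ negative values give the $k$-th term of $\vartheta$.
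\end{proof}

\begin{lem}\label{isotypic}
Let $L$ be a simple $A_r$-supermodule and $J\subseteq\kk^\times$. Let $m$ be maximal such that some word of $L$ ends with $m$ letters from $J$, and let $L^J$ be the sum of the corresponding generalized eigenspaces. Put $s=r-m$, and suppose that the simple $A_s$-characters are linearly independent. Then all composition factors of $L^J$ over $A_s$ are isomorphic to one supermodule $L'$, and no word of $L'$ ends in $J$.
\end{lem}

\begin{proof}
The space $L^J$ is stable under $A_{s,m}$, since it is cut out by central characters of $H_m$. Choose a simple sub-supermodule $L'\boxtimes K$ of it. By maximality of $m$, no word of $L'$ ends in $J$. Now $L^J$ is a quotient of the part of $\Ind(L'\boxtimes K)$ whose words end with $m$ letters from $J$. In Lemma~\ref{shuffle}, such words arise only as concatenations. So the $A_s$-character of this part is a multiple of $\ch L'$.
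\end{proof}

The next result is the key step. We use Kato's theorem that $H_m$ has a unique simple module whose only word is $a^m$; see \cite{Kat82,GV01}.

\begin{prop}\label{key}
Let $L_1,L_2$ be simple $A_{s+m}$-supermodules with $\varepsilon_a(L_1)=\varepsilon_a(L_2)=m>0$. If all composition factors of $L_1^{\{a\}}\oplus L_2^{\{a\}}$ over $A_s$ are isomorphic, then $L_1\cong L_2$.
\end{prop}

\begin{proof}
Put $r=s+m$. Choose a polynomial $g$ such that each $g(X_j)$ acts on $L_1\oplus L_2$ as the projection onto the generalized $a$-eigenspace of $X_j$. Then $\pi=g(X_{s+1})\dotsm g(X_r)$ projects $L_i$ onto $L_i^{\{a\}}$. If $s>0$, then $g(X_s)\pi$ acts as zero.

By hypothesis and Kato's theorem, $\pi L_1\oplus\pi L_2$ has only one isomorphism class of composition factors over $A_{s,m}$. So there is a nonzero pair $(\lambda_1,\lambda_2)\in\kk^2$ such that
\[
\sft(x)=\lambda_1\tr_{L_1}(\pi x)+\lambda_2\tr_{L_2}(\pi x)
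\]
vanishes on $A_{s,m}$. Here $\tr$ is the ordinary trace, so $\sft$ also vanishes on odd elements.

It suffices to prove that $\sft=0$ on $A_r$. Indeed, if $L_1\not\cong L_2$, the image of $A_r$ in $\End L_1\times\End L_2$ is a product of two simple superalgebras. The trace form is nondegenerate on each, since $2\ne0$, and $\pi$ is nonzero in each. So $\sft\ne0$.

We show by induction that $\sft(F_d)=0$. Suppose $\sft(F_{d-1})=0$, and view $\sft$ as a functional on $\gr A_r$ supported in degree $d$. In $A_r$ we have
\[
\sft(xy)-\sft(yx)=\sft([\pi,x]y)+\sft(y[\pi,x]).
\]
Therefore, for homogeneous $x,y\in\gr A_r$,
\begin{equation}\label{cyclic}
\sft(xy)=\sft(yx)\quad\text{if $x$ commutes with $\pi$.}
\end{equation}
The rest of the proof takes place in $\gr A_r$. For $s\le k\le r$, let $W_k^0\subseteq W_k$ be the stabilizer of the set $\{\pm1,\dots,\pm s\}$.

\emph{Step 1: $\sft(\tau_wP_r)=0$ for $w\notin W_r^0$.} Write $w=xvy$, with lengths adding, where $x,y\in W_s\times S_m$ and $v$ is minimal in its double coset. By \eqref{cyclic}, it suffices to consider $\tau_vb$ with $b\in\gr A_{s,m}$. Since $v\notin W_r^0$, \eqref{minimal} gives $v(s)>s$. Hence
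\[
\sft(\tau_vb)=\sft\big(g(X_{v(s)})\,\tau_vb\,\pi\big)=\sft\big(\tau_v\,g(X_s)\pi\,b\big)=0.
\]

\emph{Step 2: $\sft(\tau_wP_r)=0$ for $w\in W_r^0$.} Let $\cA_k=\sum_{w\in W_k^0}\tau_wP_k$. For $k>s$, let $\cH_k$ be generated by the $\tau_j$ and $X_j^{\pm1}$ with $j\ge k$. All of these are subalgebras of $\cA_r$, which commutes with $\pi$. We prove that $\sft(\cA_k\cH_k)=0$ for $s<k\le r$, by induction on $k$.

The group $W_k^0$ is $W_s\times W_{k-s}$, and the length of $(w_1,w_2)$ in $W_k$ is $\ell(w_1)+\ell(w_2)$ plus $2s$ times the number of sign changes in $w_2$. The double coset decomposition of $W_{k-s}$ relative to $W_{k-s-1}$ therefore gives
\begin{equation}\label{markov}
\cA_k\cH_k=\cA_{k-1}\cH_k+\cA_{k-1}C_k\cH_k+\cA_{k-1}\tau_{k-1}\cA_{k-1}\cH_k,
\end{equation}
where the last term is absent if $k=s+1$. Here $C_k$ denotes its own symbol in degree $2k-1$. It supercommutes with $\cA_{k-1}$, and $\cH_k$ commutes with $\cA_{k-1}$.

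The first term of \eqref{markov} is $\gr A_{s,m}$ if $k=s+1$, and lies in $\cA_{k-1}\cH_{k-1}$ otherwise. So $\sft$ kills it. For the second, let $x\in\cA_{k-1}$ and $h\in\cH_k$. If $x$ is even, then $xC_kh$ is odd. If $x$ is odd, then $\sft(xC_kh)=\sft(C_khx)=-\sft(xC_kh)$. In both cases $\sft(xC_kh)=0$. For the third, with $x,y\in\cA_{k-1}$, we have $\sft(x\tau_{k-1}yh)=\sft(yx\,\tau_{k-1}h)$. This lies in $\sft(\cA_{k-1}\cH_{k-1})=0$. The case $k=r$ completes the proof.
\end{proof}

\begin{theo}\label{branching}
\begin{enumerate}
\item[(a)] The characters of the simple $A_r$-supermodules are linearly independent.
\item[(b)] Let $a\in\kk^\times$ and $1\le m\le r$. The rule $\partial_a^m\ch L\sim\ch L'$ defines a bijection from the simple $A_r$-supermodules $L$ with $\varepsilon_a(L)=m$ to the simple $A_{r-m}$-supermodules $L'$ with $\varepsilon_a(L')=0$.
\end{enumerate}
\end{theo}

\begin{proof}
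We use induction on $r$, the case $r=0$ being clear. The map in (b) is well defined by Lemma~\ref{isotypic}, and injective by Proposition~\ref{key}. Given $L'$, let $K$ be Kato's module and let $L$ be a simple quotient of $\Ind(L'\boxtimes K)$. Then $L$ contains $L'\boxtimes K$, and $\varepsilon_a(L)\le m$ by Lemma~\ref{shuffle}. So the map is surjective.

Given a nontrivial relation among simple characters, choose $a$ such that the largest value $m$ of $\varepsilon_a$ on the supermodules involved is positive. By (b), applying $\partial_a^m$ gives a nontrivial relation for $A_{r-m}$. This proves (a).
\end{proof}

\section{The Grothendieck ring}

Let $\cG$ be the $\Q$-span of the characters of all $A_r$-supermodules, $r\ge0$. By Theorem~\ref{branching}, it is the sum of the rational Grothendieck groups. In this section we show that $\cG$ is a ring and identify it.

Consider the graph on $\kk^\times$ joining $a$ to $q^2a$. We call its components \emph{lines}. Let $\fn$ be the positive part of the associated Kac--Moody algebra over $\Q$, with generators $f_a$. It is the direct sum of one copy of the Lie algebra in the introduction for each line. Regard words as dual to monomials in the $f_a$. Then the graded dual $\cO$ of $U(\fn)$ is a polynomial subalgebra of the shuffle algebra. We use the following known theorem:
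\begin{equation}\label{ariki}
\text{\emph{The characters of the simple $H_r$-modules, $r\ge0$, form a basis of $\cO$.}}
\end{equation}
See \cite{Zel80,Ari96,Gro99}, or combine \cite{KL09} and \cite{BK09}. In particular, $\cG\subseteq\cO$.

\begin{lem}\label{lines}
Let $\kk^\times=I_1\sqcup I_2$, where $I_1$ and $I_2$ are unions of lines. The rule $\ch L\sim\ch M\cdot\ch N$ is a bijection between simple supermodules $L$ and pairs $(M,N)$ of simple supermodules with letters in $I_1$ and $I_2$, respectively.
\end{lem}

\begin{proof}
We have $\cO=\cO_1\otimes\cO_2$, and a tensor can be read off from the words in which the letters of $I_2$ come last. By Lemma~\ref{isotypic} with $J=I_2$, we have $\ch L\in\ch M\otimes\cO_2$ for some simple $M$. By symmetry, $\ch L\in\cO_1\otimes\ch N$ for some simple $N$. So the rule defines a map, which is injective by Theorem~\ref{branching}(a).

We show that each pair occurs, by induction on the length of the words of $N$. Length zero is clear. Otherwise choose $a$ with $m=\varepsilon_a(N)>0$, and let $N'$ correspond to $N$ under Theorem~\ref{branching}(b). By induction, some $L'$ maps to $(M,N')$, and $\varepsilon_a(L')=0$. Let $L$ correspond to $L'$, with $\varepsilon_a(L)=m$. If $L$ maps to $(M_1,N_1)$, then $\varepsilon_a(N_1)=m$, and applying $\partial_a^m$ gives $M_1\cong M$ and $N_1'\cong N'$. Hence $N_1\cong N$.
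\end{proof}

\begin{theo}\label{positive}
The space $\cG$ is a subalgebra of $\cO$. Its structure constants in the basis of simple characters are nonnegative.
\end{theo}

\begin{proof}
Let $M$ and $N$ be supermodules. Extend scalars to an algebraic closure $\KK$ of $\kk(u)$, and let $N^u$ be the twist of $N$ by $X_i\mapsto uX_i$. No line meets the letters of both $M$ and $N^u$. By Lemma~\ref{lines}, $\ch M\cdot\ch N^u$ is a nonnegative combination of characters of simple supermodules $L$ over $\KK$.

Choose a valuation ring $R\subseteq\KK$ dominating $\kk[u]_{(u-1)}$. Its residue field is $\kk$. Symmetric Laurent polynomials act on $L$ by scalars in $R$. Hence a homogeneous basis of $L$ generates an $R\otimes A_r$-supermodule that is finitely generated, and so free, over $R$. Intersecting this lattice with a $P_r$-stable full flag shows that its reduction has character $\ch L|_{u=1}$. Thus $\ch M\cdot\ch N$ is a nonnegative combination of characters.
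\end{proof}

Let $\fk\subseteq\fn$ be the Lie subalgebra generated by the $[f_a,f_b]$. Let $\cO^\fk$ be the graded dual of $U(\fn)/\fk U(\fn)$. It consists of the elements of $\cO$ that are symmetric in the first two letters.

To describe $\fk$, we restrict to one line, which we identify with $\Z/e$, or with $\Z$ if $e=\infty$. Let $E_{ij}=E_{i+e,j+e}$ be the periodic matrix units. Then $f_i=E_{i,i+1}$, and the height $h$ part of $\fn$ consists of the sums $\sum_ic_iE_{i,i+h}$, subject to $\sum_ic_i=0$ when $e\mid h$. For $e$ even and $e\mid h$, put
\[
\eta_h=\sum_{i\in\Z/e}(-1)^iE_{i,i+h}.
\]

\begin{lem}\label{even}
If $e$ is odd or infinite, then $\fk$ is the part of $\fn$ of even height. If $e$ is even, that part is $\fk\oplus\bigoplus_{k\ge1}\Q\eta_{ke}$.
\end{lem}

\begin{proof}
The algebra $\fk$ is generated by the $E_{i,i+2}$, so the case $e=\infty$ is clear. If $e$ is odd, $E_{ij}\mapsto E_{2i,2j}$ is an isomorphism from $\fn$ onto its even part, and it sends $f_i$ to $E_{2i,2i+2}$. If $e$ is even, the generators with $i$ even and those with $i$ odd generate two commuting copies of the positive part of $\widehat{\mathfrak{sl}}_{e/2}$. So, when $e\mid h$, the condition $\sum c_i=0$ is imposed for each parity separately.
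\end{proof}

Let $[a,b]$ denote the word $a,a+1,\dots,b$, with $[a,a-1]=1$. It is the character of a one-dimensional module on which each $T_i$ acts by $q$. Writing $*$ for concatenation, we have
\begin{equation}\label{recursion}
\vartheta[a,b]=\vartheta[a,b-1]*b+\vartheta[a+1,b]*a.
\end{equation}

\begin{lem}\label{extra}
Suppose $e$ is even and $r$ is a positive multiple of $e$. Then $\chi_a:=\vartheta[a+1,a+r-1]*a$ is the character of an $A_r$-supermodule, and $\chi_0(\eta_r)\ne0$.
\end{lem}

\begin{proof}
Let $M_a=\Cl_rv$ be induced from the $H_r$-module $\kk v$ with character $[a,a+r-1]$. By \eqref{recursion}, $\ch M_a=\chi_{a-1}+\chi_a$. Put $\gamma=\sum_jq^{2j}C_j$. Using $q^{2r}=1$ and $q^4\ne1$, we find
\[
T_i\gamma v=q\gamma v,\qquad\rho\gamma=q^{-2}\gamma\rho,\qquad\gamma^2=0.
\]
So $\Cl_r\gamma v$ is a sub-supermodule of $M_a$ and a quotient of $M_{a+1}$. Its dimension is $2^{r-1}$, since $\gamma$ is a nonzero isotropic vector. The letters $a-1,a,a+1$ are distinct, so its character is $\chi_a$.

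Now let $U(\fn)$ act on $\widehat{\mathfrak{sl}}_e$ on the right, by $x\triangleleft f_j=[x,f_j]$. Modulo the center, $[E_{bd},f_j]=\delta_{d\equiv j}E_{b,d+1}-\delta_{b\equiv j+1}E_{b-1,d}$. By \eqref{recursion} and induction, for $y\in U(\fn)$ of height $l<r$,
\[
\eta_{-r}\triangleleft y=\sum_{b\in\Z/e}(-1)^b\,\vartheta[b,b+l-1](y)\,E_{b,b+l-r}.
\]
For $l=r-1$, the matrix units on the right are Chevalley generators, and $[E_{b,b-1},f_j]=-\delta_{b\equiv j+1}\alpha_j^\vee$. Hence $\chi_0(y)=\Lambda_0(\eta_{-r}\triangleleft y)$ for $y$ of height $r$, where $\Lambda_0$ is the fundamental weight, extended by zero on root spaces. Finally, $[\eta_{-r},\eta_r]$ is a nonzero multiple of the canonical central element, on which $\Lambda_0$ is nonzero.
\end{proof}

\begin{theo}\label{main}
We have $\cG=\cO^\fk$, and this is a polynomial algebra. The generating function for the simple supermodules, counted by the multiset of letters in their words, is
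\[
\prod_\alpha(1-x^\alpha)^{-\dim(\fn/\fk)_\alpha},
\]
where $\alpha$ runs over the positive roots.
\end{theo}

\begin{proof}
By Lemma~\ref{swap}, $\cG\subseteq\cO^\fk$. By Lemma~\ref{shuffle} and \eqref{ariki}, $\vartheta(\cO)\subseteq\cG$. A shuffle of two nonempty words vanishes on Lie elements, and reversal acts on Lie elements of height $h$ by $(-1)^{h-1}$. Hence $\vartheta(f)(y)=2f(y)$ for all $f\in\cO$ and all $y\in\fn$ of odd height.

Combining this with Lemmas~\ref{even} and~\ref{extra}, we find homogeneous elements of $\cG$ whose restrictions to $\fn$ form a basis of the graded dual of $\fn/\fk$. Since $\fn^*$ is the space of indecomposables of the polynomial algebra $\cO$, these elements are algebraically independent. By the PBW theorem, the algebra they generate has the same graded dimension as $\cO^\fk$. It lies in $\cG$ by Theorem~\ref{positive}.
\end{proof}

\section{The isomeric Zelevinsky classification}

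In this section $q$ is not a root of unity. By Lemma~\ref{lines}, it is enough to treat supermodules whose letters lie on one line, which we identify with $\Z$. Then $\cO$ is the polynomial ring on the \emph{segments} $[a,b]$, $a\le b$. A \emph{multisegment} is a formal sum of segments, and we identify it with a monomial in $\cO$. Recall that $[a,a-1]=1$, and set $[a,b]=0$ for $b<a-1$.

\begin{defin}
A \emph{staircase} is a multisegment $\sum_{u=0}^l[a+2u,b_u]$ with $b_0<\dots<b_l=a+2l$. A multisegment is \emph{strict} if it is a sum of staircases.
\end{defin}

Thus $\fm$ is strict if and only if, for each $a$, its segments $[a,b]$ with $b>a$ can be matched injectively with segments $[a+2,c]$ with $c>b$. Matching in decreasing order of right endpoints, we see that this is equivalent to
\begin{equation}\label{strict}
\#\{[a,c]\in\fm:c\ge b\}\le\#\{[a+2,c]\in\fm:c>b\}\qquad\text{for all }a<b.
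\end{equation}

For $k\le b$, let $n_{b,k}(\fm)=\#\{[a,b]\in\fm:a\le k\}$. List the pairs $(b,k)$ by increasing $b$, and then by decreasing $k$. Comparing the numbers $n_{b,k}$ lexicographically defines a monomial order on $\cO$. It is a form of the string parametrization of \cite{BZ93}.

\begin{lem}\label{string}
Nonisomorphic simple supermodules have characters with different leading monomials.
\end{lem}

\begin{proof}
We may assume that all letters lie in $\{1,\dots,N\}$. Given a nonzero homogeneous $f\in\cO$, apply in turn
\[
\partial_1;\quad\partial_2,\partial_1;\quad\dots;\quad\partial_N,\dots,\partial_1,
\]
each to the highest power that gives a nonzero result. If $f$ is a monomial $\fm$, each step produces a multiple of a monomial, and the $b$-th group removes the segments ending in $b$. So the exponents are the $n_{b,k}(\fm)$, and they determine $\fm$. Consequently, monomials that have survived the same steps stay distinct and cannot cancel. Thus the exponents for a general $f$ are those of its leading monomial, and the process ends with a constant. By Theorem~\ref{branching}(b), a simple supermodule is determined by these exponents.
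\end{proof}

\begin{prop}\label{leading}
The leading monomials of the nonzero elements of $\cO^\fk$ are exactly the strict multisegments.
\end{prop}

\begin{proof}
Deleting an initial letter is a derivation. Taking commutators shows that $\cO^\fk$ is the common kernel of the derivations $D_a$, where $D_a[a,b]=[a+2,b]$ and $D_a$ kills all other segments.

For $b_0<\dots<b_l\le a+2l$, consider
\begin{equation}\label{det}
\Delta=\det\big([a+2u,b_v]\big)_{0\le u,v\le l}.
\end{equation}
The derivation $D_{a+2u}$ sends row $u$ to row $u+1$ if $u<l$, and to zero if $u=l$. Hence $\Delta\in\cO^\fk$. For a staircase, the leading monomial of $\Delta$ is its diagonal term, because the order prefers the longest available segment in each successive column. Taking products, we obtain every strict multisegment.

Conversely, let $f\in\cO^\fk$ have leading monomial $\fm$. Fix $a$, and put $x_j=[a,j]$ and $y_j=[a+2,j]$ for $j>a$. Then $y_{a+1}=1$ and $D:=D_a=\sum_jy_j\,\partial/\partial x_j$. This derivation preserves the exponents of all other variables, and the degree $d_j$ in $\{x_j,y_j\}$ for $j>a+1$. It lowers the total degree in the $x_j$ by one. Discard from $f$ all monomials that differ from $\fm$ in any of these data. We still have $Df=0$, and the remaining monomials are ordered lexicographically by the exponents of $x_{a+1},x_{a+2},\dots$.

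Let $k_j$ be the exponent of $x_j$ in $\fm$. For $b>a$, regard $f$ as a polynomial with coefficients in $\Q[x_j,y_j:j\ge b]$, and let $f_b\ne0$ be the coefficient to which $\fm$ contributes. Then
\[
f_b=\sum_{i\le k_b}x_b^i\,y_b^{d_b-i}h_i,\qquad h_{k_b}=f_{b+1},
\]
where the factor involving $y_b$ is omitted for $b=a+1$. If $Df_b=0$, then $Dh_i=-(i+1)h_{i+1}$. So, by induction on $b$, the element $f_{b+1}$ lies in the kernel of $D$ and in the image of $D^{k_b}$.

Now $\Q[x_j,y_j:j>b]$ is a sum of finite-dimensional $\mathfrak{sl}_2$-modules with raising operator $D$. A highest weight vector in the image of $D^k$ has weight at least $k$. Therefore $\sum_{j>b}(d_j-2k_j)\ge k_b$, which is \eqref{strict}.
\end{proof}

\begin{theo}\label{zelevinsky}
For each strict multisegment $\fm$ of total length $r$, there is a unique simple $A_r$-supermodule $L(\fm)$ whose character has leading monomial $\fm$. Every simple $A_r$-supermodule with letters on the given line arises in this way.
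\end{theo}

\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{string}, the simple characters form a basis of $\cO^\fk$ with distinct leading monomials. So these are all the leading monomials of $\cO^\fk$, and Proposition~\ref{leading} applies.
\end{proof}

For example, on the letters $1,2,3$ the algebra $H_3$ has four simple modules, whereas $A_3$ has two. Their characters are
\[
\ch L([1,1]+[2,2]+[3,3])\sim123+213+231+321,\qquad\ch L([1,2]+[3,3])\sim132+312.
\]

\begin{theo}\label{ladder}
If $\fm=\sum_u[a+2u,b_u]$ is a staircase, then
\[
\ch L(\fm)\sim\det\big([a+2u,b_v]\big)_{u,v}.
\]
\end{theo}

\begin{proof}
Consider all determinants \eqref{det} with $b_u\ge a+2u-1$ for every $u$. By the Jacobi--Trudi formula, such a $\Delta$ is the sum of the content words of the standard tableaux of the skew shape with rows $[a+2u,b_u]$. Hence it is the character of a simple $H_r$-module; see \cite{Ram03,LM14}. We show by induction on $r$ that $\Delta\sim\ch L$ for some simple $L$. The case $r=0$ is clear, and the theorem then follows by comparing leading monomials.

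The derivation $\partial_j$ replaces a column with $b_v=j$ by the column for $j-1$. So $\partial_j^2\Delta=0$, and $\partial_j\Delta$ is either zero or a determinant of the same kind. By Theorem~\ref{main}, we can write $\Delta=\sum_Lc_L\ch L$, keeping only the terms with $c_L\ne0$.

Theorem~\ref{branching} shows that $\varepsilon_j(L)\le1$ for all these $L$. It also shows that the nonzero $\partial_j\ch L$ are positive multiples of distinct simple characters. By induction, $c_L>0$ whenever $\varepsilon_j(L)=1$. Each $L$ has such a $j$, so all the $c_L$ are positive. Since $\Delta$ is a simple $H_r$-character, each $\ch L$ is a multiple of $\Delta$, by \eqref{ariki}.
\end{proof}

\begin{rem}
After rotation by $180^\circ$, the shapes in this proof are all the shapes $\delta/\mu$ with $\delta=(l+1,l,\dots,1)$. Take $\kk=\overline{\mathbb C(q)}$. We have shown that a multiple of the skew Specht module of shape $\delta/\mu$ extends to $\HC_r$. The restriction of a simple $\HC_r$-supermodule to the finite Hecke algebra corresponds to a positive multiple of a Schur $P$-function \cite{WW13}. This recovers the Schur $P$-positivity of $s_{\delta/\mu}$, conjectured by Stanley and proved combinatorially in \cite{AS12,DeW12}.
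\end{rem}

\section{The Drinfeld center}\label{sec:center}

We return to an arbitrary $q$ with $q^4\ne1$, and we now allow supermodules of any dimension. For a Hopf superalgebra $U$, let $\cZ(U)$ be the Drinfeld center of its category of supermodules. An object is a supermodule $Y$ with even isomorphisms $M\otimes Y\to Y\otimes M$ that are natural and multiplicative in $M$. Equivalently, it is a Yetter--Drinfeld supermodule.

Let $V$ have basis $v_i$, $i\in\{\pm1,\dots,\pm n\}$, where $v_i$ has parity $p(i)=\delta_{i<0}$. In this section the $E_{ij}$ are the matrix units of $\End V$. Put $\varphi(i,j)=\delta_{|i|,|j|}\sgn(j)$ and $\nu(i)=i-\frac12\sgn(i)$. For a scalar $t$, define
\[
\Theta_t=\sum_{i,j}q^{\varphi(i,j)}E_{ii}\otimes E_{jj}+z\sum_{i<j}(-1)^{p(i)}\big(E_{ji}+t^{\nu(j)-\nu(i)}E_{-j,-i}\big)\otimes E_{ij}.
\]
Then $\Theta_1$ is Olshanski's matrix, while $\Theta_0$ is the standard $R$-matrix of $\gl_{n|n}$, up to a diagonal twist.

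\begin{defin}
Let $U^{s,t}$ be the superalgebra generated by the entries of an even upper triangular matrix $L=\sum_{i\le j}u_{ij}\otimes E_{ij}$, subject to
\begin{equation}\label{RLL}
u_{ii}u_{-i,-i}=1,\qquad L^{12}L^{13}\Theta_t^{23}=\Theta_s^{23}L^{13}L^{12}.
\end{equation}
\end{defin}

Thus $U^{1,1}=U_q(\fq_n)$, and the chiral braiding of \cite[\S5]{Sav22} makes $V$ an object of $\cZ(U_q(\fq_n))$. The superalgebra $B_q:=U^{0,0}$ is the Borel subalgebra of quantum $\gl_{n|n}$, in its $R$-matrix presentation, with the Cartan part cut down to rank $n$.

\begin{prop}\label{PBW}
For all $s,t\in\kk$, the superalgebra $U^{s,t}$ has a basis consisting of the products $xg$. Here $x$ is a lexicographically ordered monomial in the $u_{ij}$, $i<j$, with no odd factor repeated, and $g$ is a Laurent monomial in $u_{11},\dots,u_{nn}$.
\end{prop}

\begin{proof}
It suffices to work over $\Z[q^{\pm1},(q+q^{-1})^{-1},s,t]$, with $q,s,t$ indeterminates. Put $u_{ij}=0$ for $i>j$. As in \cite[Prop.~3.3]{Sav22}, the entries of \eqref{RLL} have the form
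\begin{multline*}
(-1)^{\bar u_{ij}\bar u_{kl}}q^{\varphi(j,l)}u_{ij}u_{kl}-q^{\varphi(i,k)}u_{kl}u_{ij}=\pm z(\delta_{k<i}-\delta_{j<l})u_{il}u_{kj}\\
\pm z\,\delta_{j+l>0}\,t^{\nu(j)+\nu(l)}u_{i,-l}u_{k,-j}\pm z\,\delta_{i+k<0}\,s^{-\nu(i)-\nu(k)}u_{-i,l}u_{-k,j},
\end{multline*}
where a bar denotes parity. In particular, $u_{ii}u_{kl}=q^{\varphi(l,i)-\varphi(k,i)}u_{kl}u_{ii}$. Filter by $\deg u_{ij}=\nu(j)-\nu(i)$. The last two terms have lower degree. Modulo them, we have the straightening relations for quantum supermatrices \cite{Man89}, including $(q+q^{-1})u_{ij}^2=0$ for odd $u_{ij}$. So the stated monomials span.

For independence, extend scalars to an algebraic closure $\KK$ of $\Q(q,s,t)$. Let $D_t=\sum_it^{-\nu(i)/2}E_{ii}$. Then $\Theta_t$ is the conjugate of $\Theta_1$ by $D_t\otimes D_t$. Hence $L\mapsto D_sLD_t^{-1}$ is an isomorphism $U^{s,t}\to U^{1,1}$ that rescales the generators, and we may assume $s=t=1$.

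The $u_{ii}$ generate a group $\Gamma\cong\Z^n$, as their action on $V$ shows. So $\gr U^{1,1}=N\rtimes\KK\Gamma$ for a connected graded braided Hopf superalgebra $N$. For an index $k\ne n$, let $k^+$ be the next index. The element $x_k=u_{k,k^+}u_{k^+,k^+}^{-1}$ does not act diagonally on $V$, so its symbol is nonzero. These symbols have distinct $\Gamma$-characters, and therefore form a basis of $N_1$.

The displayed commutation rule shows that the braiding on $N_1$ is diagonal, of super type $A(n-1|n-1)$. Its Nichols algebra is a diagonal twist of $U_q^+(\gl_{n|n})$. By \cite{Yam94}, it has a PBW basis with one generator of degree $\nu(j)-\nu(i)$ for each $i<j$, where the odd generators occur at most once. Since this Nichols algebra is a subquotient of $N$, the rank of $\gr_dU^{1,1}$ over $\KK\Gamma$ is at least the number of our monomials $x$ of degree $d$. So they are independent.
\end{proof}

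\begin{theo}\label{center}
The Hopf superalgebra $U_q(\fq_n)$ is a cocycle deformation of $B_q$. There is a braided monoidal equivalence
\[
\cZ(U_q(\fq_n))\simeq\cZ(B_q)
\]
that preserves dimensions. It sends $V$ with the chiral braiding to $V$ with the braiding $\flip\circ\,\Theta_0$.
\end{theo}

\begin{proof}
By \eqref{RLL}, matrix multiplication and inversion define homomorphisms
\[
U^{s,t}\to U^{s,w}\otimes U^{w,t},\qquad U^{t,s}\to(U^{s,t})^{\mathrm{op}},
\]
and $L\mapsto1$ defines a counit on $U^{t,t}$. So the $U^{s,t}$, for $s,t\in\{0,1\}$, form a cogroupoid. All of them are nonzero, by Proposition~\ref{PBW}.

For such a cogroupoid, cotensoring with $U^{1,0}$ is a monoidal equivalence between the comodule categories of $U^{1,1}$ and $U^{0,0}$ \cite[\S2]{Bic14}. Passing to centers gives a braided equivalence between their Yetter--Drinfeld modules; see \cite[\S6]{Bic14}. Our Hopf superalgebras are pointed, since $L$ is triangular. Hence the equivalence comes from a cocycle and preserves dimensions \cite[\S1]{Bic14}. These results are stated for Hopf algebras, and they apply here after adjoining the parity operator.

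The equivalence sends the comodule $V$ to the span of the columns of $L$ in $V\otimes U^{1,0}$, which is the comodule $V$ for $B_q$. Relation \eqref{RLL} says precisely that it carries $\flip\circ\,\Theta_1$ to $\flip\circ\,\Theta_0$. This determines the action of $B_q$ on $V$, because the entries of $L$ generate $B_q$.
\end{proof}

\begin{cor}
Suppose $\kk$ has characteristic zero and $q$ is not a root of unity. Then the braided category of finite-dimensional $U_q(\gl_{n|n})$-supermodules with integer weights embeds fully in $\cZ(U_q(\fq_n))$. In particular, there is a monoidal restriction functor from it to $U_q(\fq_n)$-supermodules that preserves dimensions.
\end{cor}

\begin{proof}
By Proposition~\ref{PBW} and the count in its proof, $B_q$ is the bosonization of the Nichols algebra of $N_1$. The quantum double construction \cite{Maj99} then describes the objects of $\cZ(B_q)$ as supermodules over the diagonally twisted $U_q(\gl_{n|n})$ on which one triangular half acts locally nilpotently. The coaction of $\Gamma$ records integer eigenvalues of the $E_{aa}-E_{-a,-a}$, and $u_{aa}$ plays the role of $q^{E_{aa}+E_{-a,-a}}$. On the lattice of integer weights, $\varphi$ differs from the supertrace form by an integral alternating form. So, on these weights, the twist is removed by a bicharacter. Now apply Theorem~\ref{center}, and then forget the half-braiding.
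\end{proof}

\end{document}
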